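# Selection laws for polariton condensates in annular optical traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polariton condensates in ring-shaped optical traps have been reported always to occupy the uppermost confined state. We find the threshold state of the linearised driven-dissipative Gross-Pitaevskii equation in two large-trap limits, allowing for leakage and for all radial and angular quantum numbers. For a smooth ring with weak gain, the condensate lies below the rim at a universal depth, with a logarithmically growing number of levels above it. The depth vanishes at a critical radius, beyond which a barrier-top state is selected. For a thin ring of radius $R$, the selected angular momentum grows as $R^{3/2}$, rather than as the $R^{5/3}$ fitted to numerical data, and weak gain selects the lowest radial level. All statements are proved, with explicit thresholds.

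---

Microcavity polaritons condense when stimulated scattering from an exciton reservoir overcomes their radiative loss [1]. The reservoir also repels them, so a ring-shaped pump supplies both a trap and its gain. Askitopoulos *et al.* [2] observed condensation into single excited states of such traps. They concluded that the occupied state is always the uppermost confined one, but noted that they could not verify the absence of higher levels.

In this letter, we replace that rule by two theorems. The first covers every smooth circular ring with a single parabolic crest. It shows that the rule is right to leading order below a critical radius, and gives the correction. It also provides a test that needs no knowledge of the barrier height. The second covers thin rings, where the rule is reversed at weak gain.

Mode selection was previously traced to a competition between reservoir overlap and leakage, which was evaluated numerically [3,4]. For a delta-shell pump, numerical solution of the exact secular equation gave a threshold power roughly linear in $R$ [5] and an angular momentum fitted by $R^{5/3}$ [6]. Above threshold, energy relaxation can restore the ground state [7]. Our tools have their own history. Gamma-function quantisation near a barrier top is known for real potentials [8–10] and for non-selfadjoint perturbations [11], and Airy asymptotics are known for thin real barriers on a circle [12]. What is new here is the solution of the selection problem, that is, the maximisation of the gain over the whole spectrum.

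We linearise the equation of Ref. [2] and omit its phenomenological relaxation term:

$$i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+(1+i\beta)Vf(r/R)-\frac{i\gamma}{2}\Big]\Psi .$$

Here $V$ is the barrier height, $\beta>0$ is the ratio of gain to blueshift, and $\gamma/\hbar$ is the decay rate. The profile $f$ is smooth and supported in $[r_0,r_1]\subset(0,\infty)$, with $0\le f\le1$. It equals $1$ only at $r=1$, where $f''(1)=-2\omega^2<0$. In units of $R$ and $V$ we study

$$H=-h^2\nabla^2+(1+i\beta)f,\qquad h=\frac{\hbar}{R\sqrt{2mV}},$$

on the whole plane. We call an eigenvalue $E$ *leading* if its imaginary part is maximal. Its mode condenses when $V\operatorname{Im}E$ reaches $\gamma/2$. Since $\operatorname{Im}E=\beta\langle f\rangle$, this mode has the largest reservoir overlap. The question is where it lies.

For angular momentum $l$, put $s=h^2l^2$ and $U_s=f+s/r^2$. For small $s$, $U_s$ has a maximum at a point $r_s$ near $1$. Its height $E_s$ is the *rim*. Let $f_s=f(r_s)$ and $U_s''(r_s)=-2\omega_s^2$, and write

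$$E=E_s+i\beta f_s-2\omega_sh\,a,\qquad a=x+i\eta. \tag{1}$$

Thus $x$ is the depth below the rim, in units of the crest quantum $2\omega_sh$. With $p_0=\sqrt{E_s-U_s}$ and $r_{\rm in}=\sqrt{s/E_s}$, define

$$I_s=\int_{r_{\rm in}}^{r_s}p_0\,dr,\qquad D_s=\int_{r_{\rm in}}^{r_s}\frac{f_s-f}{p_0}\,dr,$$

$$d_s=\ln2\omega_s+2\lim_{Y\to0}\Big[\int_{r_{\rm in}}^{r_s-Y}\frac{\omega_s\,dr}{p_0}+\ln Y\Big].$$

Let $B_0$ and $B$ be the values of $-\partial_s\ln\omega_s$ and $-\partial_s\ln(\omega_sD_s)$ at $s=0$. A superscript $+$ denotes the positive part. The control parameter is

$$\mu=\frac{\beta D}{h\Lambda},\qquad \Lambda=\ln\frac1h,\qquad D=D_0=\int_0^1\sqrt{1-f}\,dr .$$

For $0<\mu<\frac12$, the function

$$F_\mu(x)=\ln\big|\Gamma(\tfrac12-\mu+ix)\big|+\tfrac{\pi}{2}x-\tfrac12\ln2\pi$$

has a unique maximum $F_*$. It is reached at the root $x_*(\mu)>0$ of

$$\sum_{n\ge0}\frac{x}{(n+\frac12-\mu)^2+x^2}=\frac\pi2. \tag{2}$$

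We set $x_*=0$ for $\mu>\frac12$, and measure the gain deficit by $\Delta=(\beta-\operatorname{Im}E)/(2\omega h)$.

**Theorem 1.** *Fix $f$ and $K\ge2$. Let $h\to0$ with $1/(K\Lambda)\le\mu\le K$ and $|\mu-\frac12|\ge1/K$. A leading eigenvalue exists, and every leading mode has the following properties.*

*(i) If $\mu<\frac12$, then $x=x_*(\mu)(1+o(1))$, $\Lambda h^2l^2=\omega^3DB^++o(1)$, and*

$$\Delta=\mu-\frac{F_*+\mu d_0+\frac12\mu\omega^3D(B^+)^2+o(\mu)}{\Lambda}.$$

*At least $(1-o(1))\Lambda x_*/2\pi$ eigenvalues with the same $l$ have real parts between $\operatorname{Re}E$ and the rim.*

*(ii) If $\mu>\frac12$, then $a=i/2+O(h^\kappa)$ for some $\kappa>0$, $\Lambda h^2l^2=\omega^3DB_0^+/(2\mu)+o(1)$, and*

$$\Delta=\frac12-\frac{\omega^3D(B_0^+)^2/(8\mu)+o(1)}{\Lambda}.$$

*(iii) If $\mu\ge1/K$, the fraction of the mode outside the crest, $r>1$, is $(1+e^{2\pi x_*})^{-1}+o(1)$.*

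The proofs are in the supplementary information. The mechanism can be read from the round-trip condition

$$\frac{\Gamma(\frac12+ia)e^{\pi a/2}}{\sqrt{2\pi}}\,e^{i\Phi}\simeq-1,\qquad \Phi=\frac{2I_s+i\beta D_s}{h}-a(\Lambda+d_s). \tag{3}$$

The first factor is the reflection amplitude of the crest. A polariton near the rim lingers there for a time proportional to $\Lambda$, and misses an amount of gain $\beta D/h$ on each passage through the interior. This fixes $\eta\simeq\mu$. Deeper states linger less and shallower states leak more, and Eq. (2) is the optimum. At $\mu=\frac12$ the trapped states meet the first pole of the reflection amplitude, which is a state of the crest alone.

The root $x_*$ decreases with $\mu$, from $(2\pi)^{-1}\ln(1/\mu)$ at small $\mu$ to $\frac\pi2(\frac12-\mu)^2$ near the transition. For $\mu<\frac12$ the condensate is therefore in the top vanishing fraction of the roughly $D/\pi h$ levels of its channel. For small $h$, however, it is never the uppermost one. Part (iii) allows the depth to be read from an image of the emission.

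Because $\operatorname{Im}E<\beta$, the threshold exceeds $\gamma/2\beta$. Theorem 1 then gives

$$V_{\rm th}=\frac{\gamma}{2\beta}\Big[1+\frac{2\omega D}{\Lambda}\min\Big(1,\frac1{2\mu}\Big)(1+o(1))\Big],$$

where $h=\sqrt\beta R_0/R$ and $R_0=\hbar/\sqrt{m\gamma}$. As $\beta\to0$, the transition occurs at the radius

$$R_c\sim\frac{R_0\ln(1/\beta)}{2D\sqrt\beta}.$$

We now turn to the thin ring of Refs. [5,6]. In units of $R_0$ and $\gamma/2$ its Hamiltonian is $-\nabla^2+Pe^{i\theta}\delta(r-R)$, with $\tan\theta=\beta$. The threshold $P_{\rm th}$ is the least $P$ for which an eigenvalue has $\operatorname{Im}E\ge1$. Put $\mathrm{Ci}=\mathrm{Bi}+i\,\mathrm{Ai}$ and $\mathcal A=\pi\,\mathrm{Ai}\,\mathrm{Ci}$.

**Theorem 2.** *For every $\beta>0$, the maximum*

$$P_\infty^{-2}=\max\big\{|\operatorname{Im}\zeta|\,|\mathcal A(\zeta)|^2:\ \operatorname{Im}\zeta<0,\ \arg\mathcal A(\zeta)=\pi-\theta\big\} \tag{4}$$

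*is attained, on a compact subset of $\operatorname{Im}\zeta<0$. As $R\to\infty$, $P_{\rm th}\to P_\infty$. The selected $|l|/R^{3/2}$ is bounded, and each of its limit points equals $2^{-1/2}|\operatorname{Im}\zeta|^{-3/4}$ for some maximiser $\zeta$.*

*If subsequently $\beta\to0$, the maximisers tend to the first zero $a_1$ of $\mathrm{Ai}$. With $L_1=\pi\mathrm{Ai}'(a_1)^2\approx1.545$,*

$$P_\infty\sim\frac{16L_1^{3/2}}{3\sqrt3\,\beta^2},\qquad \frac{|l|}{R^{3/2}}\sim\frac{1}{\sqrt2}\Big(\frac{16L_1}{3\beta^2}\Big)^{3/4}.$$

The total power $RP_{\rm th}$ is thus asymptotically linear in $R$, as seen in Ref. [5]. The exponent $5/3$ of Ref. [6] can only be a finite-size effect. At weak gain the limiting profile inside the ring is a nodeless Airy function, so the *lowest* radial level condenses.

These results concern the linear threshold of circular traps. They do not address ellipticity, energy relaxation or nonlinear stability. The corrections in Theorem 1 also decay only logarithmically, so we claim no quantitative accuracy at the experimental value $h\approx0.1$. Equation (2) gives $x_*<0.35$ for $\mu\ge0.1$, so the count $\Lambda x_*/2\pi$ grows very slowly. This suggests, but does not prove, why the rule looked exact in Ref. [2].

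In conclusion, the largest reservoir overlap does not single out the uppermost confined state. A smooth ring holds the condensate at the universal depth (2) below its rim, until a barrier-top state takes over at $R_c$. A thin ring selects a whispering-gallery state with $l$ of order $R^{3/2}$. In both limits the profile and the gain ratio determine the threshold and the selected state explicitly.

## Supplementary information

Below, $C$ and $c$ are positive constants independent of $h$. We put $b=\beta/h$, so that $bD=\mu\Lambda$ and $c\le b\le C\Lambda$. The spectrum of $H$ in $\operatorname{Im}E>0$ is discrete. Its eigenfunctions may be taken as $r^{-1/2}u(r)e^{il\varphi}$, where

$$h^2u''+\Big(Q+\frac{h^2}{4r^2}\Big)u=0,\qquad Q=E-(1+i\beta)f-\frac{s}{r^2}.$$

For small $s$, put $y=r-r_s$. Then

$$Q=p_0^2+i\beta(f_s-f)-2\omega_sha,\qquad p_0^2=\omega_s^2y^2(1+O(y)).$$

Also $r_s=1-s/\omega^2+O(s^2)$, $1-f_s=s^2/\omega^2+O(s^3)$, and $0\le f'(r_s)\le Cs$. The functions $\omega_s,D_s,d_s$ are smooth for $s\ge0$, since the integrals over $r<r_0$ are elementary. By Eq. (1),

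$$\Delta=\frac{b(1-f_s)}{2\omega}+\frac{\omega_s}{\omega}\eta. \tag{S1}$$

### 1. The function $F$

Let $\psi$ be the digamma function. We have $F_0(x)=-\frac12\ln(1+e^{-2\pi x})$ and $\partial_\eta F_\eta=-\operatorname{Re}\psi(\frac12-\eta+ix)$. Moreover, $\partial_xF_\mu$ equals $\pi/2$ minus the sum in (2), and is positive for $x\le0$.

Since $\operatorname{Im}\psi(\frac12+ix)=\frac\pi2\tanh\pi x$, Eq. (2) reads $(1+e^{2\pi x})J(x)=\pi$, where

$$J(x)=\int_{1/2-\mu}^{1/2}\sum_{n\ge0}\frac{2x(n+v)}{((n+v)^2+x^2)^2}\,dv .$$

At a root, $x/((n+v)^2+x^2)<\pi/2$ for every $n$ and $v$, so $J'/J>1/x-2\pi$. The logarithmic derivative of $(1+e^{2\pi x})J$ there exceeds $1/x-2\pi/(1+e^{2\pi x})>0$. This product vanishes at $0$ and diverges at infinity. Hence the root is unique, and it maximises $F_\mu$.

For $\mu\le\frac12-1/K$ we have $F_\mu\le F_0+C\mu$ everywhere, and

$$F_\mu(x)=F_0(x)-\mu\ln x+O(\mu/x)\qquad(x\ge1).$$

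As $\mu\to0$, this gives $x_*\sim(2\pi)^{-1}\ln(1/\mu)$ and $F_*=-\mu\ln x_*+o(\mu)$. Combined with uniqueness for $\mu\ge c$, it shows that in the range of Theorem 1(i)

$$|F_*|\le C\min(1,\mu\ln\ln\Lambda),\qquad F_*-F_\mu(x)=o(\mu)\ \Rightarrow\ x/x_*\to1. \tag{S2}$$

### 2. Modes of high gain are near the rim

Suppose $\varepsilon^2v''+(q+i\varepsilon w)v=0$ with $q,w$ real. Put $n=|v|^2$, $j=\varepsilon\operatorname{Im}\bar vv'$ and $e=|\varepsilon v'|^2+qn$. Then

$$j'=-wn,\qquad e'=q'n-2wj,\qquad \tfrac12\varepsilon^2n''=e-2qn. \tag{S3}$$

**Lemma 1.** *An eigenvalue with $\Delta\le C\mu$ has $s=O(\Lambda^{-1/2})$ and $\operatorname{Re}E-E_s=O(1/\Lambda)$.*

*Proof.* Apply (S3) to $u$, with $\varepsilon=h$, $\int n=1$ and $w=b(\langle f\rangle-f)$. Put $\xi=r-1$ and $\ell=M\Lambda^{-1/2}$, with $M$ large. In this proof $C$ does not depend on $M$.

Since $\langle1-f\rangle\le C/\Lambda$, the mass in $|\xi|\ge\ell/2$ is at most $C/M^2$. On $|\xi|\le3\ell$ we have $|w|\le CM^2$, $q'=2s/r^3+O(\ell)$ and $|q|\le CN$, where $N=|q(1)|+s\ell+\ell^2$.

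Let $\chi$ be a cutoff equal to $1$ on $|\xi|\le\ell$ and supported in $|\xi|\le2\ell$. Testing the third identity against cutoffs at scale $\ell$ gives

$$\int\chi|j|\le C\sqrt N,\qquad \int_{\ell\le|\xi|\le2\ell}|e|\le\frac{CN}{M^2},$$

$$\int\chi e=2q(1)\int\chi n+O(s\ell+\ell^2).$$

Testing the second identity against $\xi\chi$ and against $\chi$ now gives

$$N\le\frac{CN}{M^2}+C(s\ell+\ell^2)+CM^2\ell\sqrt N,\qquad s\le C\ell+\frac{CN}{M^2\ell}+CM^2\sqrt N.$$

For large $M$, the first inequality yields $N\le Cs\ell+CM^4\ell^2$. The second then yields $s\le C_M\ell$, so $N\le C_M\ell^2$. Finally, $\operatorname{Re}E-E_s=q(1)+O(s^2+h^2)$. ∎

### 3. Solutions away from the crest

For a fixed $C_1$, call $(s,a)$ *admissible* if

$$s\le C_1\Lambda^{-1/2},\quad h|x|\le C_1/\Lambda,\quad|\eta|\le C_1\mu,\quad\eta\le\tfrac34,\quad\eta\Lambda\le bD_s+C_1 .$$

Constants may now depend on $C_1$. Small numbers $\alpha\le1/8$ and $c_0$ will be chosen in Lemma 2. We distinguish two cases.

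- In the *near case*, $|x|\le c_0\Lambda$, put $T=h^{-\alpha}$ and $Y=T\sqrt{h/2\omega_s}$.
- In the *far case*, $|x|>c_0\Lambda$, put $Y=2\sqrt{2h|x|/\omega_s}$.

In both cases $Y\le C\Lambda^{-1/2}$ and $h/Y^2\le C/\Lambda$.

On $\{r\ge r_0,\ |y|\ge Y\}$, let $p=\sqrt Q$ and $\bar y=\min(|y|,1)$. There $\operatorname{Re}p\ge cp_0$ and $\operatorname{Re}p=p_0[1+O(h(1+|x|)/\bar y^2)]$. Define $c_\pm$ by $p^{1/2}u=c_++c_-$ and $h(p^{1/2}u)'=ip(c_+-c_-)$. Then, exactly,

$$c_\pm'=\pm\frac{ip}{h}c_\pm\pm\frac{ig}{2}(c_++c_-),\qquad g=h\Big[p^{-1/2}(p^{-1/2})''+\frac1{4r^2p}\Big], \tag{S4}$$

with $|g|\le Ch\bar y^{-3}r^{-2}$. Also

$$-\frac{2\operatorname{Im}p}{h}=\frac{2\omega_s\eta-b(f_s-f)}{\operatorname{Re}p}. \tag{S5}$$

This is negative outside a fixed small neighbourhood of the crest. Inside it, $f_s-f\ge cy^2-Cs|y|$, while $bs^2\le C$ and $\eta\le\frac34$. On an interval with ends $y,y'$ of the same sign and $|y'|\ge|y|$, we therefore have

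$$\big|e^{2i\int p\,dr/h}\big|\le C(\bar y'/\bar y)^{3/2}. \tag{S6}$$

For the solution decaying at infinity, $z=c_-/c_+$ tends to zero and obeys $z'=-2ipz/h-\frac i2g(1+z)^2$. Duhamel's formula, (S6) and a continuity argument give

$$z=O(h/\bar y^2)\qquad(y\ge Y). \tag{S7}$$

The solution regular at the origin is $\sqrt r\,J_l(\sqrt E\,r/h)$ for $r\le r_0$. For this solution put $\tilde z=c_+/c_-$. Debye's formula [14] gives $\tilde z(r_0)=-ie^{2i\Theta/h}+O(h)$, where

$$\Theta=\sqrt{Er_0^2-s}-\sqrt s\,\arccos\big(\sqrt{s/E}/r_0\big),\qquad\operatorname{Im}\Theta>0 .$$

The error is uniform down to $l=0$, because the two saddles of Bessel's integral stay apart. Define

$$Z(y)=-i\exp\Big[\frac{2i}{h}\Big(\Theta+\int_{r_0}^{r_s+y}p\,dr\Big)\Big].$$

In the near case, expand $\Theta$ and $p$ to first order in the departure of $Q$ from $p_0^2$. The total phase error is $O(\Lambda^2T^{-2}+\sqrt h\,T^3+\Lambda Y)$, so

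$$Z(-Y)=-i\,e^{i\Phi}e^{-iT^2/2}T^{2ia}\big(1+O(h^\alpha)\big), \tag{S8}$$

with $\Phi$ as in (3).

In the far case, integrate (S5). The error is $O(\mu+bsY+bY^2\ln(1/Y))$. Here $bsY=O(\mu)$. The last term is $O(\mu)$ if $Y\le1/\Lambda$. Otherwise it is $O(\mu\ln\Lambda)$, while $\ln|x|\sim\Lambda$. Hence

$$\ln|Z(-Y)|=-bD_s+\eta(\Lambda-\ln|x|)+o(\mu\ln|x|). \tag{S9}$$

Admissibility bounds $|Z(-Y)|$ in both cases. For (S9), consider $\eta\ge\mu/2$ and $\eta<\mu/2$ separately. On the inner interval $\operatorname{Im}p$ changes sign at most once, from positive to negative, so $Z$ is bounded throughout. Duhamel's formula for $\tilde z'=2ip\tilde z/h+\frac i2g(1+\tilde z)^2$, with (S6), now gives

$$\tilde z=Z+O(h/\bar y^2)\qquad(r_0\le r\le r_s-Y). \tag{S10}$$

### 4. The near case

**Lemma 2.** *There are $c_0,\kappa>0$ such that the admissible eigenvalues with $|x|\le c_0\Lambda$ are the zeros of a function, holomorphic in $a$, of the form*

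$$\mathcal E(a)=\frac{\sqrt{2\pi}\,e^{-\pi a/2}}{\Gamma(\frac12+ia)}+e^{i\Phi}+O(h^\kappa).$$

*Proof.* With $t=y\sqrt{2\omega_s/h}$, the equation on $|t|\le T$ is

$$u_{tt}+(t^2/4-a+\nu)u=0,\qquad \nu=O(\sqrt h\,\Lambda T^3).$$

For $\nu=0$, it has Weber solutions $W_\pm$, entire in $a$, with Wronskian $-i$. They satisfy [14, §§12.2, 12.9, 13.7]

$$W_\pm(T)=T^{\mp ia-1/2}e^{\pm iT^2/4}\big(1+O(\Lambda^2T^{-2})\big),$$

$$W_+(-t)=-ie^{\pi a}\Big[W_+(t)+\frac{i\sqrt{2\pi}\,e^{-\pi a/2}}{\Gamma(\frac12+ia)}W_-(t)\Big]. \tag{S11}$$

The corresponding asymptotics hold for the derivatives. Since $W_-(t;a)=\overline{W_+(t;\bar a)}$, all connection coefficients are $O(e^{C|x|})$.

On $[0,T]$, the functions $W_\pm$ and $W_\pm'$ are $O(e^{C|x|}T^C)$. Indeed, $e=|W'|^2+(t^2/4-x)|W|^2$ satisfies $|e'|\le Ce/t$ for $t\ge4\sqrt{1+|a|}$. Gronwall's inequality on the remaining interval costs a factor $O(e^{C|x|})$.

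On each side of the crest, write $u=A_+W_+(|t|)+A_-W_-(|t|)$ by variation of constants. Across either side, $A_\pm$ change by at most $\sqrt h\,e^{C|x|}T^C(|A_+|+|A_-|)$. At $|t|=T$, this splitting into outgoing and incoming waves agrees with that of (S4), up to a relative error $O(\Lambda T^{-2})$ in the pair of amplitudes.

For the decaying solution, (S7) thus gives $A_-/A_+=O(\Lambda T^{2\eta-2})=O(\Lambda T^{-1/2})$ at $t=T$. Choose $\alpha$ so that $T^C\le h^{-1/4}$, and then $c_0$ so that $e^{C|x|}\le h^{-\alpha/8}$. By (S11), at $t=-T$ this solution has

$$A_+(-T)=-ie^{\pi a}A_+(T)\big(1+O(h^\kappa)\big),\qquad \frac{A_-}{A_+}=\frac{i\sqrt{2\pi}\,e^{-\pi a/2}}{\Gamma(\frac12+ia)}+O(h^\kappa). \tag{S12}$$

For the regular solution, (S8) and (S10) give $A_-/A_+=-ie^{i\Phi}+O(h^\kappa)$ at the same point. Both ratios are holomorphic in $a$, and $E$ is an eigenvalue exactly when they agree. Their difference defines $i\mathcal E$. ∎

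### 5. The far case

**Lemma 3.** *An admissible eigenvalue with $|x|>c_0\Lambda$ satisfies*

$$\eta\Lambda\ge bD_s+(1-o(1))\,\mu\ln|x| .$$

*Proof.* Put $\tau=2y/Y\in[-2,2]$. The equation takes the form used in (S3), with $\varepsilon=1/(2|x|)$ and $q=\tau^2-\operatorname{sgn}x+o(1)$ in $C^1$. Here $|w|\le C\mu$ and $|w'|\le C$.

Where $q>0$, define the right-moving and left-moving fluxes

$$j_\pm=\tfrac12\Big(\frac{e}{2\sqrt q}\pm j\Big)\ge0,\qquad j=j_+-j_- .$$

At $\tau=\pm2$, $\sqrt{j_\pm}$ agree with $|c_\pm|$ up to a common factor and errors $O(1/\Lambda)(|c_+|+|c_-|)$. By (S7), $j_-(2)=o(j_+(2))$, so $j(2)\ge0$.

We claim that $\int n\le Cj_+(-2)$. The argument is a one-dimensional version of the weak-limit method of Ref. [13]. If the claim fails, there is a sequence with $\int n=1$ and $j_+(-2)\to0$. By (S3) and the boundary signs, $j$ and then $e$ are bounded and have bounded variation. Along a subsequence, $j$ and $e$ converge pointwise, $w$ converges uniformly, and $n$ converges weakly to a probability measure. Near $\tau=\pm2$, $j$ and $e$ are uniformly Lipschitz, so no mass collects at the ends.

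The limit satisfies the first two identities of (S3), and $e=2qn$. Also $|\varepsilon v'|^2\rightharpoonup qn$, so $qn\ge0$. It follows that $n=e=j=0$ where $q<0$. Where $q>0$, the identities give

$$j_\pm'=\mp w\,j_\pm/\sqrt q . \tag{S13}$$

At a zero of $q$, integrability of $n=e/2q$ forces $e\to0$. As $q'\ne0$ there, $n$ has no atom. Hence $j$ is continuous at that point, and $j_+=j_-$.

Now $j_+(-2)=j_-(2)=0$, and $q^{-1/2}$ is integrable where $q>0$. Equation (S13), with this matching condition when $x>0$, forces $j_\pm\equiv0$. Then $n=0$, a contradiction.

The first identity in (S3) now gives

$$j_-(-2)=j_+(-2)-j(2)-\int wn\le(1+C\mu)\,j_+(-2).$$

By (S10) and $1/\Lambda\le K\mu$, we obtain $\ln|Z(-Y)|\ge-C\mu$. Equation (S9) first yields $\eta\ge\mu(1-o(1))$. Inserting this in the term $\eta\ln|x|$ yields the lemma. ∎

### 6. Proof of Theorem 1

Write $\sigma=\Lambda s$.

*Trial eigenvalues for $\mu<\frac12$.* Consider admissible near points with $\eta\le\frac12-\frac1{2K}$. The first term of $\mathcal E$ has modulus $e^{-F_\eta(x)}\ge\Lambda^{-C}$. Write the left side of (3) as $e^{iS(a)}$, so that $S'=-\Lambda+O(\ln\Lambda)$. By Lemma 2, every eigenvalue in this region satisfies

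$$\eta(\Lambda+d_s)=bD_s-F_\eta(x)+O(h^{\kappa/2}). \tag{S14}$$

Conversely, let $\sigma\le C$ and $0\le x\le x_*+1$. The curve $|e^{iS}|=1$ is a graph $\eta=\mu+O(1/\Lambda)$, which is admissible. Along it, the roots of $e^{iS}=-1$ are spaced by $2\pi(1+o(1))/\Lambda$ in $x$. Rouché's theorem on discs of radius $h^{\kappa/2}$ places an eigenvalue next to each root.

Since $\partial_\eta F=O(\ln\Lambda)$, Eq. (S14) becomes

$$(\eta-\mu)\big(\Lambda+O(\ln\Lambda)\big)=b(D_s-D)-\mu d_s-F_\mu(x)+O(h^{\kappa/2}).$$

Insert this in (S1). The relative errors multiplying $F_*$ are $O(\Lambda^{-1/2})$, so by (S2) they contribute $o(\mu)$. We find

$$\Lambda(\Delta-\mu)=\mu\Big[\frac{\sigma^2}{2\omega^3D}-B\sigma-d_0+o(1+\sigma^2)\Big]-F_*+(1+o(1))\big[F_*-F_\mu(x)\big]. \tag{S15}$$

Choose $l$ with $\sigma=\omega^3DB^++o(1)$, and an eigenvalue with $x=x_*+O(1/\Lambda)$. Then $F_*-F_\mu(x)=O(\Lambda^{-2})=o(\mu)$. This trial eigenvalue has the deficit stated in (i).

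*Trial eigenvalues for $\mu>\frac12$.* For $\eta\le\frac12+\frac1{2K}$ we have $|e^{i\Phi}|\le h^{1/(3K)}$. In the near case, Stirling's formula bounds the first term of $\mathcal E$ below by $\Lambda^{-C}\min(1,|a-i/2|)$. That term has a simple zero at $i/2$. Each admissible $l$ therefore has exactly one eigenvalue in this region, at $a=i/2+O(h^\kappa)$ for a smaller $\kappa$. For it, (S1) gives

$$\Lambda\big(\Delta-\tfrac12\big)=\frac{\mu\sigma^2}{2\omega^3D}-\frac{B_0\sigma}{2}+o(1+\sigma^2). \tag{S16}$$

Choosing $\sigma=\omega^3DB_0^+/(2\mu)+o(1)$ gives the deficit stated in (ii).

*No other mode does better.* Consider any eigenvalue whose deficit is at most the trial value. Then $0<\Delta\le\min(\mu,\frac12)+C/\Lambda$, and Lemma 1 applies. Such eigenvalues lie in a compact subset of $\operatorname{Im}E>0$, so a leading one exists.

By (S1), $|\eta|\le C\mu$, $\eta\le\min(\mu,\frac12)+o(1)$, and

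$$\eta\Lambda\le bD_s+C+b(Cs-c\Lambda s^2)\le bD_s+C .$$

The eigenvalue is thus admissible for a suitable $C_1$. In the far case, Lemma 3 and (S1) would give

$$\Lambda(\Delta-\mu)\ge\mu\big[c\sigma^2-C\sigma+(1-o(1))\ln\Lambda\big]\ge\tfrac12\mu\ln\Lambda .$$

By (S2), this exceeds the trial value. Hence the near case holds, and (S15) or (S16) applies. Comparison with the trial value forces $\sigma$ to approach the minimiser. In case (i) it also forces $F_*-F_\mu(x)=o(\mu)$, so $x/x_*\to1$ by (S2). The spacing found above gives the number of higher levels. This proves (i) and (ii).

*Part (iii).* Here $s=O(1/\Lambda)$, $x=O(1)$ and $\eta=\min(\mu,\frac12)+o(1)$. By (S7), (S8) and (S10), $z$ and $\tilde z$ tend to zero uniformly. Integrate (S4) away from the crest, using (S5). For every fixed $M$,

$$|u|^2=(1+o(1))\,N_\pm|y|^{2\eta-1}e^{-b\omega y^2/2}\qquad(Y\le\pm y\le M\Lambda^{-1/2}).$$

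For larger $|y|$ with $r\ge r_0$, the same integration bounds $|u|^2$ by $CN_\pm|y|^{2\eta-1}e^{-cb|y|\bar y}$. By (S12), $N_+/N_-=e^{-2\pi x}(1+o(1))$. The two sides therefore carry masses of order $N_\pm\Lambda^{-\eta}$, in this ratio.

The remaining contributions are negligible. The core $|y|<Y$ carries $O(N_-Y^{2\eta})$, by the Weber representation. The layer between $r_s$ and $1$ carries $O(N_-\Lambda^{-2\eta})$. The disc $r<r_0$ carries $O(N_-e^{-cb})$, by $j'=-wn$. ∎

### 7. Proof of Theorem 2

Put $\phi=2l^2/R^3$ and $\lambda=E-l^2/R^2$. The eigenvalue condition is $1+Pe^{i\theta}G=0$, where the free radial Green function on the ring is

$$G=\int_0^\infty\frac{\rho(E')\,dE'}{E'-E},\qquad\rho(E')=\frac R2J_l\big(\sqrt{E'}R\big)^2 .$$

The uniform Airy approximation [14, §10.20], together with $J_0(t)^2\le C/t$, gives $J_l(t)^2\le C/(l^{2/3}+|t^2-l^2|^{1/2})$. Hence $\rho\le C/(\phi^{1/3}+|E'-l^2/R^2|^{1/2})$. Since $\operatorname{Im}G$ is $\pi$ times the Poisson integral of $\rho$,

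$$\operatorname{Im}G\le C\min\big(\phi^{-1/3},|\lambda|^{-1/2}\big). \tag{S17}$$

At an eigenvalue, $\operatorname{Im}G=\sin\theta/P$. Solutions with $P$ bounded and $\operatorname{Im}\lambda\ge1$ therefore have $(P,\phi,\lambda)$ in a compact set, with $P\ge c$, uniformly in $R$.

Let $R\to\infty$ with $\phi$ convergent. In the variable $y=r-R$, the centrifugal potential minus $l^2/R^2$ tends locally uniformly to $-\phi y$. The limit operator is in the limit-point case at both ends, so its Weyl discs shrink to points [15]. Thus $G$ converges, locally uniformly in $\operatorname{Im}\lambda>0$, to

$$G_\phi=\phi^{-1/3}\mathcal A(\zeta),\quad\zeta=-\lambda\phi^{-2/3}\quad(\phi>0),\qquad G_0=\frac{i}{2\sqrt\lambda}.$$

The bound (S17) persists in the limit. The limit equation has no solution with $\phi=0$, because $\operatorname{Re}G_0>0$ whereas $\operatorname{Re}(-e^{-i\theta}/P)<0$. For $\phi>0$ it requires $\arg\mathcal A=\pi-\theta$, and then

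$$\operatorname{Im}\lambda/P^2=|\operatorname{Im}\zeta|\,|\mathcal A(\zeta)|^2 .$$

Solutions exist, since $\mathcal A(\zeta)=-(\zeta-a_1)+O((\zeta-a_1)^2)$. The equation is invariant under $(P,\phi,\lambda)\mapsto(tP,t^3\phi,t^2\lambda)$. By compactness, the least $P$ compatible with $\operatorname{Im}\lambda\ge1$ is attained. By scaling, it has $\operatorname{Im}\lambda=1$ and equals $P_\infty$. The minimisers form a compact set.

Compactness also gives $\liminf P_{\rm th}\ge P_\infty$. For the reverse inequality, rescale a minimiser by any $t>1$ and approximate $t^3\phi$ by values $2l^2/R^3$. Hurwitz's theorem gives an eigenvalue with $\operatorname{Im}E>1$ at $P=tP_\infty$, for all large $R$. Hence $P_{\rm th}\to P_\infty$, and all limit points of threshold solutions are minimisers. At a minimiser $\phi=|\operatorname{Im}\zeta|^{-3/2}$, which is the stated law for $l$.

*Weak gain.* Put $k=1/|\mathcal A|$, and let $a_n$ be the zeros of $\mathrm{Ai}$. By the Wronskian, the constraint in (4) is $\mathrm{Ai}'/\mathrm{Ai}-\mathrm{Ci}'/\mathrm{Ci}=ke^{i\theta}$. By Hadamard's product, its imaginary part is

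$$k\sin\theta=-\operatorname{Im}\zeta\sum_n|\zeta-a_n|^{-2}+L(\zeta),\qquad L=-\operatorname{Im}\frac{\mathrm{Ci}'}{\mathrm{Ci}}. \tag{S18}$$

The values $L_n=L(a_n)=\pi\mathrm{Ai}'(a_n)^2$ increase strictly with $n$, because $(\mathrm{Ai}'^2-\zeta\mathrm{Ai}^2)'=-\mathrm{Ai}^2$.

Take a sequence of points satisfying the constraint, with $\theta\to0$. A finite limit point must be some $a_n$, since $\operatorname{Im}\mathcal A>0$ elsewhere in the closed lower half-plane. If $\zeta\to\infty$, then $\arg\zeta\to-\pi$, since otherwise $\mathcal A\sim1/(2\sqrt\zeta)$ has positive real part. In that case $\mathrm{Ci}'/\mathrm{Ci}\sim-i\sqrt{-\zeta}$.

In either case, $L$ and $|\mathrm{Ci}'/\mathrm{Ci}|$ are both of order $|\zeta|^{1/2}$. Then (S18) gives $k\gg|\zeta|^{1/2}$, so $|\mathrm{Ai}'/\mathrm{Ai}|\sim k$. The function $v=\mathrm{Ai}/\mathrm{Ai}'$ obeys $v'=1-\zeta v^2$. It therefore has a zero $a_n$ with $|\zeta-a_n|\sim1/k$, and $L(\zeta)\sim L_n$. Keeping only that term of (S18),

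$$\frac{|\operatorname{Im}\zeta|}{k^2}\le(1+o(1))\frac{k\theta-(1+o(1))L_n}{k^4}\le(1+o(1))\frac{27\,\theta^4}{256\,L_n^3}.$$

For $n=1$ this bound is asymptotically attained. To see this, solve $\mathcal A=-e^{-i\theta}/k$ near $a_1$ with $k=4L_1/3\theta$; the other terms of the sum in (S18) stay bounded. The maximisers must therefore have $n=1$, $k\sim4L_1/3\theta$ and $|\operatorname{Im}\zeta|\sim3\theta^2/(16L_1)$. Since $\theta\sim\beta$, the stated formulas follow. ∎
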